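\documentclass[paper=letter,fontsize=10pt,leqno]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title{\normalfont A short proof of the diffusion limit\\ in multiple scattering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\begin{center}Abstract\end{center}
A particle moves in the channel $\R^k\times\mathbb{B}^{n-k}$ and is scattered at the wall by a reversible Markov operator $P$ with a spectral gap. Chumley, Feres and Zhang showed that its rescaled path tends to a Brownian motion whose diffusivity is given by the spectrum of $P$. Their theorem includes the case of parallel plates, where a free flight has infinite variance. We derive it from one fourth-moment estimate, obtained by solving the Poisson equation twice. The estimate treats finite and infinite variance together, and it needs neither a decomposition into blocks nor a separate tightness argument. The proof also shows that the extra assumption made for parallel plates is necessary, and we give an operator for which that assumption fails.
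\end{abstract}

\section{Introduction and general definitions}

The subject of this paper is the diffusion limit theorem of Chumley, Feres and Zhang \cite{CFZ}. In this section we describe the problem, compare our argument with earlier ones, and fix the class of scattering operators. Exact statements are in Sections \ref{flight} and \ref{limits}. Numbered references to \cite{CFZ} follow its arXiv version.

\subsection{Flights in a channel and the main question}

A molecule of a very dilute gas travels along a straight line until it meets the wall of a channel, and leaves the wall with a new random velocity. The successive velocities form a Markov chain. The question is whether the motion along the channel is diffusive at large scales, and how its diffusivity depends on the transition operator $P$ of the chain.

In a cylinder, the displacement between collisions is square integrable and the theorem of Kipnis and Varadhan \cite{KV} applies. Between parallel plates, its second moment diverges logarithmically. (See \cite{BGT} for early work on this geometry.) The proof in \cite{CFZ} for this case cuts the truncated displacements into big and small blocks, compares characteristic functions, estimates triple correlations, and then treats finite dimensional distributions and tightness in turn. Limit theorems for general $\rho$-mixing sequences of infinite variance are due to Bradley \cite{Bradley} and Shao \cite{Shao}, and a functional theorem for dependent triangular arrays is in \cite{MPU}. We use none of these results.

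Our argument starts from the fact that truncating the rescaled displacement at a level of order one makes the sum of the fourth moments tend to zero. A single lemma (Lemma \ref{key}) bounds three things by this sum: the distance from the walk to a martingale, the jumps of the martingale, and the distance from its quadratic variation to a linear function. The martingale central limit theorem then gives the Brownian limit. Optional stopping gives the second moment of the walk after a random number of collisions, which is the quantity in the hypothesis of \cite{CFZ}.

The ingredients are known. The martingale is that of Gordin and Lif\v{s}ic \cite{GL}. Interpolation of the spectral gap from $L^2$ to $L^p$ is used for heavy-tailed observables by Jara, Komorowski and Olla \cite{JKO}, who obtain stable limits. A second Poisson equation, for the conditional variance, appears for instance in \cite{Srikant}. The closest earlier argument is Peligrad's martingale proof \cite{Peligrad} of a central limit theorem for arrays of non-homogeneous Markov chains, which also uses truncation and fourth moments. That theorem concerns sums of deterministic length. Its proof uses a lower bound for the variance, an exponential inequality for the remainder, and an estimate of a martingale transform. In our stationary setting these three steps can be dropped, and what remains is a maximal inequality that yields both the functional limit and the randomly stopped one.

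We prove Theorems 1, 2 and 3 of \cite{CFZ}, with one numerical constant corrected (see the remark after Theorem \ref{main}). We do not revisit the mean exit times or the explicit microstructures studied there.

\subsection{Collision operators}

Let $\HH=\{v\in\R^n:v_n>0\}$ be the space of post-collision velocities. The letter $\nu$ stands for one of two probability measures on $\HH$. The \emph{surface Maxwellian} $\mu_\beta$ has density proportional to $v_n\exp(-\beta M|v|^2/2)$, where $M$ is the particle mass, and has mean square speed $s_{ms}^2=(n+1)/\beta M$. The \emph{cosine law} $\mu$ lives on the hemisphere $|v|=s$, with density proportional to $v_n$. We write $\nu(f)$ for the integral of $f$, $\nu(f;A)$ for its integral over $A$, and $\|f\|_p$ for the norm in $L^p(\nu)$.

\begin{definition}[\cite{CFZ}]
A Markov operator $P$ on $\HH$ is \emph{natural} if it satisfies detailed balance with respect to $\nu$, and either $\nu=\mu_\beta$ is its only stationary law, or $P$ preserves speed and $\nu=\mu$ is stationary for every $s$. It is \emph{quasi-compact} if its spectral radius $\rho$ on $\{f\in L^2(\nu):\nu(f)=0\}$ is less than $1$.
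\end{definition}

Throughout, $P$ is natural and quasi-compact. It is therefore self-adjoint, and $\|Pf\|_2\le\rho\|f\|_2$ when $\nu(f)=0$. Let $\Pi$ be its projection-valued spectral measure. For $f\in L^2(\nu)$ put $f^\circ=f-\nu(f)$ and
\begin{equation}\label{sigma}
\sigma^2(f)=\int_{-\rho}^{\rho}\frac{1+\lambda}{1-\lambda}\,\langle f^\circ,\Pi(d\lambda)f^\circ\rangle\le\frac{1+\rho}{1-\rho}\,\|f\|_2^2 .
\end{equation}
Thus $\sigma$ is a continuous seminorm on $L^2(\nu)$.

As in \cite{CFZ}, the post-collision velocities, read in frames along the wall, form a stationary Markov chain $V_0,V_1,\dots$ with transition operator $P$ and marginal $\nu$. The chain is ergodic, because $P$ fixes only the constants. Martingales and stopping times refer to the filtration $\mathcal F_j$ generated by $V_0,\dots,V_j$. We write
$$S_j(f)=f(V_0)+\dots+f(V_{j-1}).$$

\section{Random flight and diffusivity}\label{flight}

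\subsection{Displacements and flight times}

The channel is $\R^k\times\mathbb{B}^{d}$, where $d=n-k\ge1$ and the ball has radius $r$. Write a velocity as $v=(y,w)\in\R^k\times\R^d$, so that $v_n$ is the last coordinate of $w$. The flight that starts with velocity $v$ has duration and horizontal displacement
$$\tau(v)=2rv_n/|w|^2,\qquad Z(v)=\tau(v)\,y .$$
For $u\in\R^k$ and large $a$, set
$$Z^u=u\cdot Z,\qquad Z_a=Z\,\one_{\{|Z|\le ar\}},\qquad Z_a^u=u\cdot Z_a .$$
Since $\nu$ is invariant under $y\mapsto-y$, all of these have mean zero. Let $\omega(a)=1$ if $d\ge2$ and $\omega(a)=\log a$ if $d=1$.

\begin{proposition}\label{moments}
The mean flight time $\bar\tau=\nu(\tau)$ is
$$\bar\tau=\frac rd\sqrt{2\pi\beta M}\quad(\nu=\mu_\beta),\qquad
\bar\tau=\frac{2r\sqrt\pi}{sd}\,\frac{\Gamma(\frac{n+1}2)}{\Gamma(\frac n2)}\quad(\nu=\mu).$$
For a unit vector $u$ we have $\nu\big((Z^u)^2;|Z|\le x\big)\sim c_d\,\omega(x)$ as $x\to\infty$, where $c_1=4r^2$ and $c_d=8r^2/(d^2-1)$ for $d\ge2$.
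\end{proposition}

This is a Gaussian integration, carried out in Section \ref{proofmoments}.

\subsection{Diffusivity and spectrum}

The collision times are $T_j=S_j(\tau)$. The horizontal position $X_T$ equals $S_j(Z)$ at $T=T_j$ and is linear between these times. The number of collisions up to time $T$ is $N_T=\max\{j:T_j\le T\}$. It is a stopping time, since $T_{j+1}$ is $\mathcal F_j$-measurable.

The $a$-scaled system has its radius divided by $a$ and its speeds multiplied by $h(a)=a/\omega(a)$. Its path, its collision count, and its typical number of collisions per unit time are
$$X_{a,t}=a^{-1}X_{ah(a)t},\qquad N_{a,t}=N_{ah(a)t},\qquad m=m(a)=\frac{ah(a)}{\bar\tau}=\frac{a^2}{\bar\tau\,\omega(a)} .$$
All limits are taken as $a\to\infty$. By Birkhoff's theorem $T_j/j\to\bar\tau$ almost surely as $j$ grows, and so
\begin{equation}\label{clock}
N_{a,t}/m\to t\quad\text{almost surely.}
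\end{equation}
For parallel plates, \cite{CFZ} makes the following hypothesis.

\begin{assumption}\label{A}
For some $\gamma>1$, with $Z^u_{a,\gamma}=Z^u\one_{\{|Z^u|\le ar/\log^\gamma a\}}$, the expectation
$$\E\bigg[\Big(\frac1a\sum_{j=0}^{N_{a,t}}Z^u_{a,\gamma}(V_j)\Big)^2\bigg]$$
has a finite limit for every $t>0$ and every unit vector $u$.
\end{assumption}

\begin{theorem}[Diffusion limit]\label{main}
Let $P$ be natural and quasi-compact. If $d=1$, let Assumption \ref{A} hold. Then $X_{a,\cdot}$ converges weakly in $C([0,\infty),\R^k)$ to a centered Brownian motion $B$. For a unit vector $u$, write $t\D^u$ for the variance of $u\cdot B_t$.
\begin{enumerate}
\item If the velocities are independent, then $\D^u=\D_0:=c_d/\bar\tau$. With $\kappa_1=1$ and $\kappa_d=2d/(d^2-1)$ for $d\ge2$, this is
$$\D_0=\frac{4\kappa_d}{\sqrt{2\pi(n+1)}}\,rs_{ms}\quad(\nu=\mu_\beta),\qquad
\D_0=\frac{2\kappa_d}{\sqrt\pi}\,\frac{\Gamma(\frac n2)}{\Gamma(\frac{n+1}2)}\,rs\quad(\nu=\mu).$$
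\item In general $\D^u=\eta(u)\D_0$, where $\eta$ is given by a quadratic form in $u$ and is the limit of
$$\eta_a(u)=\int_{-1}^1\frac{1+\lambda}{1-\lambda}\,\Pi_a^u(d\lambda),\qquad
\Pi^u_a(d\lambda)=\|Z_a^u\|_2^{-2}\langle Z_a^u,\Pi(d\lambda)Z_a^u\rangle .$$
If $d\ge2$, then $\eta(u)$ is this integral with $Z^u$ in place of $Z_a^u$.
\item For every $t>0$, we have $\D^u=\lim\,(a^2t)^{-1}\,\E\big[S_{N_{a,t}}(Z_a^u)^2\big]$.
\end{enumerate}
Conversely, if $d=1$ and $X_{a,1}$ converges in law, then Assumption \ref{A} holds.
\end{theorem}

\begin{proof}
We rely on Theorems \ref{wald} and \ref{wip} and Lemma \ref{trunc} of the next section. Consider the quadratic forms
\begin{equation}\label{Da}
\D_a(u)=m\,\sigma^2(Z_a^u/a),\qquad u\in\R^k .
\end{equation}
Let $|u|=1$. By \eqref{sigma} the numbers $\eta_a(u)$ are bounded, and by Proposition \ref{moments}
\begin{equation}\label{Deta}
\D_a(u)=\eta_a(u)\,\frac{\|Z_a^u\|_2^2}{\bar\tau\,\omega(a)}=\eta_a(u)\D_0+o(1).
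\end{equation}
Lemma \ref{trunc} allows us to apply Theorem \ref{wald} to $Z_a^u/a$ and to $Z_{a,\gamma}^u/a$. This gives
\begin{equation}\label{both}
a^{-2}\,\E\big[S_{N_{a,t}}(Z_a^u)^2\big]=t\D_a(u)+o(1),\qquad
a^{-2}\,\E\big[S_{N_{a,t}+1}(Z_{a,\gamma}^u)^2\big]=t\D_a(u)+o(1).
\end{equation}
So Assumption \ref{A} says exactly that the forms $\D_a$ converge. If $d\ge2$ they always do: $Z_a^u\to Z^u$ in $L^2(\nu)$, and hence $\D_a(u)\to\sigma^2(Z^u)/\bar\tau$. In either case Theorem \ref{wip} gives the Brownian limit, with $\D^u=\lim\D_a(u)$. Item 2 follows from \eqref{Deta} and item 3 from \eqref{both}. For independent velocities $\rho=0$ and $\eta_a=1$, which gives item 1.

For the converse, the forms $\D_a$ are bounded. By Theorem \ref{wip}, each of their subsequential limits is the covariance of the limit law of $X_{a,1}$. Hence they converge.
\end{proof}

\noindent\emph{Remark on the constants.} For $d\ge2$, Proposition 2 and Theorem 1 of \cite{CFZ} give half of our $c_d$ and $\D_0$. With the variance normalized as $t\D^u$, as it is there and here, the factor $2$ is needed. For example, in a three dimensional cylinder with $\nu=\mu$ we find $\D_0=4rs/3$. This is twice Knudsen's classical coefficient $2rs/3$, as it should be, since a Fick coefficient is half a variance rate. For $d=1$ the constants agree with those of \cite{CFZ}.

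\section{The main limit theorems}\label{limits}

In this section $Z$ may be any measurable map $\HH\to\R^k$ such that, for some $c>0$,
\begin{equation}\label{H}
\nu(Z)=0,\qquad L(x):=\nu\big(|Z|^2;|Z|\le x\big)\sim c\,\omega(x)\quad(x\to\infty).
\end{equation}
The displacement is such a map, by Proposition \ref{moments}. The truncations, the path $X_{a,t}$ and the forms $\D_a$ are defined from $Z$ as before.

Call a family $(f_a)$ of real functions on $\HH$ \emph{admissible} if it is uniformly bounded and
$$m\|f_a\|_2^2=O(1),\qquad m\|f_a\|_4^4\to0 .$$
If $(f_a)$ is admissible, so is $(f_a^\circ)$.

\begin{theorem}[Second moment after a random number of collisions]\label{wald}
Let $(f_a)$ be admissible with $\nu(f_a)=0$. Let $t>0$, and let $N$ be $N_{a,t}$ or $N_{a,t}+1$. Then
$$\E\big[S_N(f_a)^2\big]=t\,m\,\sigma^2(f_a)+o(1).$$
\end{theorem}

\begin{theorem}[Weak invariance principle]\label{wip}
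Suppose that \eqref{H} holds and that $\D_a$ converges to a quadratic form $\D$, possibly only along a sequence of values of $a$. Along the same values, $X_{a,\cdot}$ converges weakly to the centered Brownian motion $B$ with $\operatorname{Var}(u\cdot B_t)=t\D(u)$, and $a^{-1}S_{N_{a,t}}(Z)$ converges in law to $B_t$.
\end{theorem}

The computation in \cite{CFZ} that corresponds to Theorem \ref{wald} treats $N$ as independent of the velocities. We use only that it is a stopping time.

Section \ref{lemmas} states three lemmas and proves the central one. The two theorems are deduced in Sections \ref{proofwald} and \ref{proofwip}, and Section \ref{asym} removes the symmetry of $Z$ from the treatment of Assumption \ref{A}. Section \ref{example} shows that this assumption can fail. The remaining elementary estimates are in Section \ref{additional}.

\subsection{The martingale estimate and two auxiliary lemmas}\label{lemmas}

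For a square integrable martingale $Y$, write $\langle Y\rangle_j=\sum_{i=1}^j\E[(Y_i-Y_{i-1})^2\mid\mathcal F_{i-1}]$.

\begin{lemma}\label{key}
To each $f\in L^4(\nu)$ with $\nu(f)=0$ one can assign, linearly in $f$, a martingale $Y$ with $Y_0=0$ such that, for all $\ell\ge1$, each of
$$\E\max_{j\le\ell}|S_j(f)-Y_j|^4,\qquad
\sum_{j=1}^{\ell}\E|Y_j-Y_{j-1}|^4,\qquad
\E\max_{j\le\ell}\big|\langle Y\rangle_j-j\sigma^2(f)\big|^2$$
is at most $C\ell\|f\|_4^4$. The constant $C$ depends only on $\rho$.
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto P^j\varphi-\nu(\varphi)$ has norm at most $\rho^j$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem, its norm on $L^4$ is at most $\sqrt2\,\rho^{j/2}$. So if $p\in\{2,4\}$ and $f\in L^p$ has mean zero, then $g=\sum_{j\ge0}P^jf$ satisfies
$$g-Pg=f,\qquad \|g\|_p\le C\|f\|_p .$$
Define the martingale $Y_j=\sum_{i=1}^j\big(g(V_i)-Pg(V_{i-1})\big)$. Then $S_j(f)-Y_j=g(V_0)-g(V_j)$. Bounding a maximum by a sum, we get
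$$\E\max_{j\le\ell}|S_j(f)-Y_j|^p+\sum_{j=1}^\ell\E|Y_j-Y_{j-1}|^p\le C\ell\|f\|_p^p .$$
The case $p=4$ gives the first two claims. The case $p=2$, with Doob's inequality for $Y$, gives
\begin{equation}\label{max}
\E\max_{j\le\ell}S_j(f)^2\le C\ell\|f\|_2^2\qquad\text{for every $f\in L^2$ of mean zero.}
\end{equation}
Now let $f\in L^4$. By the Markov property, $\langle Y\rangle_j=S_j(q)$ with $q=P(g^2)-(Pg)^2$. The spectral theorem gives $\nu(q)=\|g\|_2^2-\|Pg\|_2^2=\sigma^2(f)$. Since $0\le q\le P(g^2)$, we also have $\|q^\circ\|_2^2\le\|g\|_4^4\le C\|f\|_4^4$. The third claim is therefore \eqref{max} applied to $q^\circ$.
\end{proof}

For a centered admissible family and $\ell=O(m)$, all three quantities in Lemma \ref{key} tend to zero. The next lemma supplies such families. It is the only place where the tail of $Z$ enters.

\begin{lemma}\label{trunc}
Assume \eqref{H}, and let $u$ be a unit vector and $\gamma>0$. Then:
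\begin{enumerate}
\item[(i)] $ma^{-1}\,\nu(|Z|;|Z|>ar)\to0$;
\item[(ii)] the families $(Z_a^u/a)$ and $(Z^u_{a,\gamma}/a)$ are admissible;
\item[(iii)] $m\,\sigma^2(Z_{a,\gamma}^u/a)=\D_a(u)+o(1)$.
\end{enumerate}
\end{lemma}

The last lemma is needed only for Theorem \ref{wald}, where it lets us work with a bounded stopping time.

\begin{lemma}\label{count}
There is $\theta\in(0,1)$ such that $\mathbb P(N_T\ge j)\le e^T\theta^j$ for all $T>0$ and $j\ge1$.
\end{lemma}

\subsection{Proof of the second moment formula}\label{proofwald}

\begin{proof}[Proof of Theorem \ref{wald}]
Choose $K>t$ with $e^{\bar\tau t}\theta^K<1$, and put $\ell=\lceil Km\rceil$ and $N'=\min(N,\ell)$. Lemma \ref{count} with $T=m\bar\tau t$ gives
$$\mathbb P(N-N'\ge i)\le\big(e^{\bar\tau t}\theta^K\big)^m\,\theta^{i-1}\qquad(i\ge1),$$
so $N-N'\to0$ in $L^2$. As the $f_a$ are uniformly bounded, $S_N(f_a)-S_{N'}(f_a)\to0$ in $L^2$ as well.

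Let $Y$ be the martingale of $f_a$. The first bound of Lemma \ref{key} now shows that $S_N(f_a)-Y_{N'}\to0$ in $L^2$. Optional stopping and the third bound give
$$\E[Y_{N'}^2]=\E\langle Y\rangle_{N'}=m\,\sigma^2(f_a)\,\E[N'/m]+o(1).$$
Here $m\sigma^2(f_a)$ is bounded by \eqref{sigma}, and $\E[N'/m]\to t$ by \eqref{clock} and bounded convergence.
\end{proof}

Since $\E Y_{N'}=0$, the proof also shows that
\begin{equation}\label{extra}
\E S_N(f_a)\to0,\qquad N/m\to t\ \text{ in }L^2 .
\end{equation}

\subsection{Proof of the weak invariance principle}\label{proofwip}

We use the martingale central limit theorem in the following form. (See \cite[Theorem VIII.3.33]{JS}, where the weaker Lindeberg condition replaces the fourth moments.) Let $Y^a$ be square integrable martingales in $\R^k$ starting at $0$, and let $\D$ be a nonnegative quadratic form. Suppose that, for all $t>0$ and $u\in\R^k$,
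\begin{equation}\label{mclt}
\sum_{1\le j\le mt}\E|Y^a_j-Y^a_{j-1}|^4\to0,\qquad
\langle u\cdot Y^a\rangle_{\lfloor mt\rfloor}\to t\D(u)\ \text{ in probability.}
\end{equation}
Then $t\mapsto Y^a_{\lfloor mt\rfloor}$ converges weakly, in the Skorokhod space, to the Brownian motion with covariance form $\D$.

\begin{proof}[Proof of Theorem \ref{wip}]
Put $f_a=Z_a/a$, and let $Y^a$ be the martingale that Lemma \ref{key} assigns to $f_a^\circ$, coordinate by coordinate. By linearity, $u\cdot Y^a$ is the martingale of $u\cdot f_a^\circ$. Lemma \ref{trunc}(ii) and the last two bounds of Lemma \ref{key} give \eqref{mclt}. Hence $Y^a_{\lfloor m\,\cdot\rfloor}$ converges weakly to $B$.

Fix $t$ and let $\ell=\lfloor mt\rfloor+1$. Then
$$\max_{j\le\ell}\big|a^{-1}S_j(Z)-Y_j^a\big|\le\max_{j\le\ell}\big|S_j(f_a^\circ)-Y_j^a\big|+a^{-1}S_\ell(|Z-Z_a|)+\ell\,|\nu(f_a)| .$$
The first term on the right tends to zero in $L^4$ by Lemma \ref{key}. Since $\nu(Z)=0$, each of the other two has mean at most $\ell a^{-1}\nu(|Z|;|Z|>ar)$, which tends to zero by Lemma \ref{trunc}(i). The largest increment of $Y^a$ up to time $\ell$ also tends to zero in $L^4$. Therefore the polygonal path $W_a$ with $W_a(j/m)=a^{-1}S_j(Z)$ converges weakly to $B$ in $C([0,\infty),\R^k)$.

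Finally, $X_{a,t}=W_a(\Phi_a(t))$, where $\Phi_a$ is the increasing polygonal function that sends $T_j/(ah(a))$ to $j/m$. We have $|\Phi_a(t)-N_{a,t}/m|\le1/m$. By \eqref{clock} and monotonicity, $\Phi_a$ tends almost surely to the identity, uniformly on compact sets. Composition of continuous functions is continuous for this topology, so $X_{a,\cdot}$ converges weakly to $B$. In the same way, $a^{-1}S_{N_{a,t}}(Z)=W_a(N_{a,t}/m)$ converges in law to $B_t$.
\end{proof}

\subsection{Observables without symmetry}\label{asym}

Theorem 2 of \cite{CFZ} is stated for a general centered real observable, whose truncations need not be centered. It follows from the above with little extra work.

\begin{proposition}
Let $Z$ be a real function satisfying \eqref{H} and Assumption \ref{A}. Then $a^{-1}S_{N_{a,t}}(Z)$ converges in law to $\mathcal N(0,t\D)$, where $\D=\lim\,(a^2t)^{-1}\E[S_{N_{a,t}}(Z_a)^2]$.
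\end{proposition}

\begin{proof}
Let $(f_a)$ be admissible, let $N$ be as in Theorem \ref{wald}, and put $\delta_a=m\,\nu(f_a)$. Then
\begin{equation}\label{split}
S_N(f_a)=S_N(f_a^\circ)+\delta_aN/m .
\end{equation}
If $\delta_a$ is bounded, Theorem \ref{wald} and \eqref{extra} give
\begin{equation}\label{drift}
\E[S_N(f_a)^2]=t\,m\,\sigma^2(f_a)+t^2\delta_a^2+o(1).
\end{equation}
Take first $f_a=Z^u_{a,\gamma}/a$ with $u=1$, and $N=N_{a,t}+1$. Both sums in \eqref{split} are bounded in $L^2$, by Assumption \ref{A} and Theorem \ref{wald}, so $\delta_a$ is bounded. The left side of \eqref{drift} converges for $t=1$ and for $t=2$, so $m\sigma^2(f_a)$ converges. By Lemma \ref{trunc}(iii) the forms $\D_a$ converge, and Theorem \ref{wip} applies. Now take $f_a=Z_a/a$ and $N=N_{a,t}$. Then $\delta_a\to0$ by Lemma \ref{trunc}(i), and \eqref{drift} gives the formula for $\D$.
\end{proof}

The level $ar$ in the definition of $Z_a$ can be replaced here by $a$, as in \cite{CFZ}, with no change in the proofs.

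\section{An example without a diffusion limit}\label{example}

It is asked in \cite[Section 3]{CFZ} whether exponential $\rho$-mixing already forces the limit in Assumption \ref{A} to exist. It does not. We use a chain with a state-dependent holding probability, of the kind considered in \cite{ZWV}. We do not claim that it comes from a surface microstructure.

Let $d=1$, let $Z$ be the displacement, and put $x_i=\exp(i!)$. Let $A$ be the set of $v$ with $x_i<|Z(v)|\le x_{i+1}$ for some even $i$. With $p=\frac12\one_A$, define
$$P\varphi=p\,\varphi+(1-p)\,\frac{\nu((1-p)\varphi)}{\nu(1-p)} .$$
When $\nu=\mu$, this formula is used on each hemisphere separately. Thus the wall reflects specularly with probability $p(v)$ and diffusely otherwise.

\begin{proposition}
This operator is natural and quasi-compact, but Assumption \ref{A} fails and $X_{a,1}$ has no limit law.
\end{proposition}

\begin{proof}
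The operator is Markov and self-adjoint, and its kernel satisfies $P(v,\cdot)\ge\nu/4$. So $\nu$ is its only stationary law (on the hemisphere, if $\nu=\mu$), and $\rho\le3/4$. On functions that are odd in $y$, it acts as multiplication by $p$. Therefore
$$\eta_a(u)=1+2\,\nu\big((Z_a^u)^2;A\big)\big/\|Z_a^u\|_2^2 .$$
Take $ar=x_{i+1}$. By Proposition \ref{moments}, the set $\{|Z|\le x_i\}$ carries a fraction of $\|Z_a^u\|_2^2$ asymptotic to $1/(i+1)$. Hence $\eta_a(u)$ tends to $3$ along even $i$ and to $1$ along odd $i$. The claims follow from Theorem \ref{main}.
\end{proof}

\section{Additional proofs}\label{additional}

\subsection{Proof of Proposition \ref{moments}}\label{proofmoments}

Let first $\nu=\mu_\beta$. By scaling we may take $\beta M=1$. Then $y$ is a standard Gaussian vector, independent of $w$, and $w$ has density $\sqrt{2\pi}\max(v_n,0)$ with respect to the standard Gaussian law on $\R^d$. Let $G$ be a standard Gaussian vector in $\R^d$, and let $G_+$ be the positive part of its last coordinate. By symmetry,
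$$\bar\tau=2r\sqrt{2\pi}\;\E\big[G_+^2/|G|^2\big]=r\sqrt{2\pi}/d .$$
For $d\ge2$, the independence of $|G|$ and $G/|G|$ gives
$$\nu\big((Z^u)^2\big)=\nu(\tau^2)=4r^2\sqrt{2\pi}\;\E\big[G_+^3/|G|^4\big]
=4r^2\sqrt{2\pi}\;\E[G_+^3]\,\frac{\E|G|^{-1}}{\E|G|^3}=\frac{8r^2}{d^2-1},$$
because $\E[G_+^3]=2/\sqrt{2\pi}$ and $\E|G|^3/\E|G|^{-1}=4\,\Gamma(\frac{d+3}2)/\Gamma(\frac{d-1}2)=d^2-1$.

For $d=1$ we have $Z=2ry/w$ and $\nu(w<\varepsilon)=1-e^{-\varepsilon^2/2}$. So
$$\nu(|Z|>x)=\nu\big(1-e^{-2r^2|y|^2/x^2}\big)\sim2kr^2/x^2 .$$
Integration by parts gives $\nu(|Z|^2;|Z|\le x)\sim4kr^2\log x$. By rotational symmetry in $y$, each direction $u$ carries the fraction $1/k$ of this.

Under $\mu_\beta$ the direction of $v$ follows the cosine law and is independent of $|v|$. Since $Z$ is homogeneous of degree $0$, it has the same law under $\mu$. Since $\tau$ is homogeneous of degree $-1$, we have $\mu_\beta(\tau)=s\,\mu(\tau)\,\mu_\beta(|v|^{-1})$, where $\mu_\beta(|v|^{-1})=\Gamma(\frac n2)/\big(\sqrt2\,\Gamma(\frac{n+1}2)\big)$. This gives $\mu(\tau)$. \qed

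\subsection{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{trunc}]
Recall that $m=a^2/(\bar\tau\omega(a))$. By \eqref{H}, $L(2x)-L(x)=o(\omega(x))$. Also $\omega(2^ix)\le(1+i)\,\omega(x)$ for $x\ge e$. Hence
$$\nu(|Z|;|Z|>x)\le\sum_{i\ge0}\frac{L(2^{i+1}x)-L(2^ix)}{2^ix}=o\big(\omega(x)/x\big),$$
which gives (i).

Put $b=ar/\log^\gamma a$. Then $b=o(a)$ and $\omega(b)\sim\omega(a)$, so $L(ar)-L(b)=o(\omega(a))$. The difference $Z_a^u-Z_{a,\gamma}^u$ vanishes where $|Z|\le b$. Its modulus is at most $|Z|$ where $b<|Z|\le ar$, and at most $b$ where $|Z|>ar$. Thus, for large $a$,
\begin{equation}\label{close}
\|Z_a^u-Z_{a,\gamma}^u\|_2^2\le L(ar)-L(b)+b\,\nu(|Z|;|Z|>ar)=o(\omega(a)).
\end{equation}
Both truncations are therefore bounded by $ar$ and have squared $L^2$ norm $O(\omega(a))$. Moreover,
$$\|Z_a^u\|_4^4\le b^2L(b)+(ar)^2\big(L(ar)-L(b)\big),\qquad
\|Z_{a,\gamma}^u\|_4^4\le b^2\|Z_{a,\gamma}^u\|_2^2,$$
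and both right sides are $o(a^2\omega(a))$. This proves (ii). Since $\sigma$ is a seminorm, (iii) follows from \eqref{close}, \eqref{sigma} and (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
This is the usual Chernoff argument for chains with a spectral gap; compare \cite{Lezaud}. Let $\chi=e^{-\tau}$, so that $0<\chi<1$. Splitting off the mean shows that $\|P\psi\|_2^2\le\rho^2\|\psi\|_2^2+(1-\rho^2)\,\nu(\psi)^2$ for all $\psi\in L^2(\nu)$. Take $\psi=\chi\varphi$ and apply the Cauchy--Schwarz inequality to $\nu(\chi\varphi)$. It follows that the operator $Q\varphi=P(\chi\varphi)$ has norm at most
$$\theta=\big(\rho^2+(1-\rho^2)\|\chi\|_2^2\big)^{1/2}<1 .$$
By Markov's inequality and stationarity,
$$\mathbb P(N_T\ge j)=\mathbb P(T_j\le T)\le e^T\,\E\prod_{i=1}^j\chi(V_i)=e^T\nu(Q^j1)\le e^T\theta^j.\qedhere$$
\end{proof}

\end{document}
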